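# A short proof of the Yang–Zheng degree-gap theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zheng proved that, for a regular polynomial endomorphism of $\mathbb C^N$ with a large enough degree gap, a curve containing infinitely many points of an orbit is a periodic line through the origin. We give a short proof of a slightly stronger statement. The main observation is that a product of at most two linear forms tends to zero at infinity on a suitable preimage of the curve, and therefore vanishes on it. The proof needs no Arakelov theory, local heights or branches at infinity. Its arithmetic inputs are classical.

## 1. The theorem and earlier proofs

A *curve* is a closed irreducible algebraic curve in $\mathbb C^N$. A *form* is a homogeneous polynomial. A *vertical line* is a line through the origin.

Let $1\le k\le d$, and let
$$f=F+G:\mathbb C^N\to\mathbb C^N,$$
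where the components of $F$ are forms of degree $d$ with no common zero except $0$, and those of $G$ have degree at most $d-k$. Such a map is a *regular endomorphism with degree gap $k$*.

The map $f$ extends to a finite surjective endomorphism of $\mathbb P^N$, under which the hyperplane at infinity $H=\mathbb P^{N-1}$ is its own preimage. Let $g=f|_H$, which is given by $F$. Its multiplicity at $P\in H$ is
$$e(P)=\dim_{\mathbb C}\mathcal O_{H,P}\big/(g^*\mathfrak m_{g(P)}).$$
For a curve $D$, put $D_\infty=\overline D\cap H$. This set is finite and nonempty, and $f(D)_\infty=g(D_\infty)$.

**Theorem 1.** *Let $C$ be a curve containing infinitely many points of an orbit $\Omega=\{f^n(x):n\ge0\}$, and put $I=C_\infty$.*

*(i) We have $1\le |I|\le2$, and every point of $I$ is $g$-periodic.*

*(ii) Let $E$ be the union of the cycles of the points of $I$, and let $e=\max_{P\in E}e(P)$. If $k>|I|\,e$, in particular if $k>2e$, then $C$ is an $f$-periodic vertical line.*

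**Corollary 2.** *Suppose $k>2e(P)$ for every $g$-periodic point $P$. Then for every curve $C$ and every point $x$, the set $\{n:f^n(x)\in C\}$ is a finite union of arithmetic progressions (singletons allowed). Moreover, every $f$-periodic curve is a vertical line.*

With the hypothesis $k>2e$, these are the main results of Yang and Zheng [YZ1, Theorems 1.3 and 1.7].

### Earlier proofs

Following Xie [X, §8], the proof in [YZ1] builds a tower of preimages of $C$. Part (i) then comes from Siegel's theorem and Moriwaki's Northcott theorem for Arakelov heights over finitely generated fields [M]. For part (ii), the authors develop local heights over such fields, with error terms integrable over the space of places. They show that the curves in the tower become increasingly vertical, and conclude with Vojta's extension of Roth's theorem [V].

The simplest alternative I know is outlined in the appendix of [YZ3], which its authors describe as informal. It attaches a slope $r$ to each branch at infinity and states a recursion for these slopes. It replaces Roth's theorem by the inequality $\sum_{\text{branches}}1/r\ge1$ for non-vertical curves, explained through local intersection numbers on the normalization. That paper quotes part (i) from [YZ1].

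Periodicity of $C$, without verticality, is also known when its normalization is $\mathbb G_m$ [YZ2], and under a weaker bound on the multiplicities [YZ3, Theorem 1.4].

### What is new

We keep Xie's tower and the recursion $r\mapsto\min(k,dr)/e$ of [YZ1, Proposition 3.15], and prove both here. There are three simplifications.

1. **One polynomial replaces both Roth's theorem and the branch inequality.** We multiply one linear form for each point at infinity and use the fact that a bounded polynomial function is constant. The constant $2$ in the theorem is just a bound for the number of factors. Auxiliary polynomials that are small at infinity are familiar from Runge's method.
2. **Branches and local heights disappear.** That argument needs only a growth estimate in the Euclidean norm, with no control of constants. We obtain it by evaluating a polynomial identity on the unit sphere.
3. **Part (i) no longer needs Arakelov theory.** A short specialization argument replaces Moriwaki's theorem. (See [F] for an earlier use of specialization to study periodic points over finitely generated fields.)

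Sections 2 and 3 contain the whole proof. Section 4, which is not needed for it, gives two by-products: a short proof of the main theorem of [YZ3] that avoids [YZ2], and a description of the boundary case $k=2e$.

### Results quoted

Besides basic algebraic geometry, we use three classical results.

**(S) Siegel's theorem, in Lang's form** ([L1], [L2, Ch. 8]; see also [V, Corollary 4.11]). If $R\subset\mathbb C$ is a finitely generated ring and $D$ is a curve with $D\cap R^N$ infinite, then $|D_\infty|\le2$.

**(W) Weil heights** [L2, Chs. 3–4]. Let $K$ be a number field or the function field of a smooth projective curve $B$. Let $h\ge0$ be the logarithmic height on $\mathbb P^M(K)$. In the function field case, a point is a morphism $P:B\to\mathbb P^M$, and $h(P)=\deg P^*\mathcal O(1)$. An endomorphism $\varphi$ given by forms of degree $d$ over $K$ satisfies $h\circ\varphi=dh+O(1)$. If $K$ is a number field, sets of bounded height in $\mathbb P^M(K)$ are finite (Northcott).

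**(SML) Skolem–Mahler–Lech** [Le]. The zero set of a complex linear recurrence sequence is a finite union of arithmetic progressions.

We use (SML) only for the case $d=1$ of part (i). Diophantine approximation enters only through (S), on which both earlier approaches also rely.

## 2. Proof of part (i)

A *backward orbit* of a self-map $T$ is a sequence $(a_n)_{n\ge0}$ with $T(a_{n+1})=a_n$. We use the following observation for both points and curves.

> **(P)** A backward orbit taking only finitely many values is a periodic sequence, and its terms are $T$-periodic.

Indeed, a value that occurs infinitely often is $T$-periodic. Its cycle contains every term, and $T$ is bijective on that cycle.

**Lemma 3.** *Let $K$ be a finitely generated extension of $\mathbb Q$. Let $\varphi$ be an endomorphism of $\mathbb P^M_K$ given by forms of degree $d\ge2$. Then every backward orbit $(P_n)$ in $\mathbb P^M(K)$ takes only finitely many values.*

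*Proof.* We use induction on the transcendence degree of $K$. Either $K$ is a number field, or it is the function field of a smooth projective geometrically irreducible curve $B$ over a finitely generated field $K_0$ of smaller transcendence degree.

In both cases (W) gives $2h(P_{n+1})\le h(P_n)+c$ for a constant $c$. Hence $h(P_n)\le A:=\max(h(P_0),c)$ for all $n$. This settles the number field case.

In the other case, two distinct morphisms $P_m,P_n:B\to\mathbb P^M$ agree at no more than $2A$ points. This is because some $2\times2$ minor of their coordinates is a nonzero section of a line bundle of degree at most $2A$.

Fix a finite set of more than $2A$ points $b\in B(\overline{K_0})$ at which the coefficients of $\varphi$ are regular and its resultant is nonzero. For each such $b$, the points $P_n(b)\in\mathbb P^M(K_0(b))$ form a backward orbit of the specialized endomorphism. By induction they take finitely many values. Since the values at the chosen points distinguish the $P_n$, the lemma follows. ∎

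**The tower.** Suppose a curve $D$ contains infinitely many points of $\Omega$. Then so does $f^{-1}(D)$, and hence so does one of its irreducible components. Since $f$ is finite, this component is a curve mapping onto $D$. We thus obtain curves
$$C=C_0,\ C_1,\ C_2,\ \dots,\qquad f(C_{n+1})=C_n,$$
each containing infinitely many points of $\Omega$. Put $I_n=(C_n)_\infty$, so that $g(I_{n+1})=I_n$.

Let $R$ be the ring generated by the coefficients of $f$ and the coordinates of $x$. Then $\Omega\subset R^N$, so (S) gives $1\le|I_n|\le2$ for all $n$. It remains to prove periodicity.

**The case $d\ge2$.** The sequence $|I_n|$ is nondecreasing, so it is constant from some index $m$ on. Let $K\subset\mathbb C$ be a finitely generated field containing $R$ over which the points of $I_m$ are rational.

Each $C_n$ is the Zariski closure of a set of $K$-points, so it is defined over $K$. For $n\ge m$, the map $g^{n-m}:I_n\to I_m$ is therefore a bijection commuting with $\operatorname{Gal}(\overline K/K)$. Thus $I_n\subset H(K)$ for $n\ge m$, and, on applying $g$, for all $n$.

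Every point of $I_n$ begins a backward orbit through $I_{n+1},I_{n+2},\dots$. By Lemma 3 and (P), it is periodic. This proves (i). Since $g^n(I_n)=I$ and $g$ is injective on periodic points, we also obtain
$$I_n\subset E\quad\text{and}\quad |I_n|=|I|\qquad\text{for all }n.\tag{1}$$

**The case $d=1$.** Composition with $f$ acts linearly on the polynomials of degree at most any given bound. So $p(f^n(x))$ is a linear recurrence sequence for every polynomial $p$. Applying (SML) to finitely many equations defining $C$, we find $a\ge0$ and $m\ge1$ with $f^{a+mn}(x)\in C$ for all $n\ge0$. These points are distinct, because $\Omega$ is infinite, so they are Zariski dense in $C$. Hence $f^m(C)=C$, and $g^m$ permutes $I$. ∎

## 3. Proof of part (ii)

We use the following form of Liouville's theorem.

> **(L)** A polynomial that is bounded on a curve $D$ is constant on $D$. In particular, if it tends to $0$ at infinity on $D$, it vanishes on $D$.

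Indeed, the image of a nonconstant morphism $D\to\mathbb C$ omits only finitely many values.

Write $|z|$ for the Euclidean norm, $\hat z=z/|z|$, and $[z]\in H$ for the direction of $z$. As $z\to\infty$ on a curve $D$, the direction $[z]$ approaches the finite set $D_\infty$. All estimates below are for $z\to\infty$, and their constants may depend on everything except $z$.

Say that $D$ *has exponent $r>0$* if
$$q(\hat z)=O(|z|^{-r})\ \text{ on }D\qquad\text{for every form $q$ vanishing on }D_\infty .$$

**Lemma 4.** *Let $D$ be a curve.*

*(a) $D$ has some exponent $r>0$.*

*(b) If $f(D)$ has exponent $r$, and $e$ is an integer with $e(P)\le e$ for all $P\in D_\infty$, then $D$ has exponent $\min(k,dr)/e$.*

*(c) If $D$ has an exponent $r>|D_\infty|$, then $D$ is a vertical line.*

*Proof.* (a) Let $p_i(z_0,z)$ be finitely many forms defining $\overline D$, where $H=\{z_0=0\}$. On $D$ we have $p_i(|z|^{-1},\hat z)=0$, so $p_i(0,\hat z)=O(|z|^{-1})$.

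The forms $p_i(0,z)$ cut out $D_\infty$. By the Nullstellensatz, there is an $m\ge1$ such that the ideal they generate contains $q^m$ for every form $q$ vanishing on $D_\infty$. Polynomials are bounded on the unit sphere, so $r=1/m$ works.

(b) Put
$$w=f(z)/|z|^d=F(\hat z)+O(|z|^{-k}).$$
Since $F$ has no zero on the unit sphere, $|w|$ is bounded above and below by positive constants for large $z$. Thus $|f(z)|\asymp|z|^d$. If $p$ is a form vanishing on $f(D)_\infty$, the hypothesis gives $p(w)=O(|z|^{-dr})$ on $D$. Therefore
$$p(F(\hat z))=p(w)+O(|z|^{-k})=O\big(|z|^{-\min(k,dr)}\big).\tag{2}$$

Now let $q$ be a form vanishing on $D_\infty$, and let $P\in D_\infty$. In a local ring of length at most $e$, the $e$-th power of the maximal ideal is zero. Hence $\mathfrak m_P^e\subset(g^*\mathfrak m_{g(P)})$. The ideal $\mathfrak m_{g(P)}$ is generated by dehomogenizations of forms $p_i$ vanishing on the finite set $f(D)_\infty$. Clearing denominators gives an identity of forms
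$$a\,q^e=\sum_i a_i\cdot(p_i\circ F),\qquad a(P)\ne0 .$$

Evaluate this at $\hat z$. For $[z]$ near $P$, the number $|a(\hat z)|$ is bounded away from zero, so (2) gives $q(\hat z)^e=O(|z|^{-\min(k,dr)})$. There are finitely many $P$, so (b) follows.

(c) Suppose $D$ is not a vertical line. For each $P\in D_\infty$, the linear forms vanishing at $P$ cut out a vertical line. So one of them, say $\ell_P$, is not identically zero on $D$. Since $D$ is irreducible, the product
$$q=\prod_{P\in D_\infty}\ell_P$$
is not identically zero on $D$. But $q$ is a form of degree $|D_\infty|$ vanishing on $D_\infty$, so on $D$ we have
$$q(z)=O\big(|z|^{|D_\infty|-r}\big)\longrightarrow0 .$$
This contradicts (L). ∎

**Proof of Theorem 1(ii).** We have $d\ge k>e\ge1$, so (1) applies. By Lemma 4(a) and (b), the curve $C_n$ has exponent $r_n$, where
$$r_0>0,\qquad r_{n+1}=\min\Big(\frac ke,\ \frac de\,r_n\Big).\tag{3}$$
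Since $d/e>1$, we have $r_n=k/e$ for all large $n$.

As $k/e>|I|=|I_n|$, Lemma 4(c) shows that $C_n$ is a vertical line for all large $n$. Its direction lies in the finite set $E$. So the tower contains only finitely many distinct curves. By (P), the curve $C$ is $f$-periodic and equals $C_n$ for arbitrarily large $n$. Hence it is a vertical line. ∎

**Proof of Corollary 2.** The first claim is clear if the orbit or the return set is finite. Otherwise Theorem 1 gives $f^m(C)=C$ for some $m\ge1$. The return set is then stable under $n\mapsto n+m$, so it is a finite union of arithmetic progressions.

For the second claim, note that $g$ has a fixed point, so $d\ge k>2$. For $a>b\ge0$, the system $f^a(z)-f^b(z)=0$ has the iterate $F^a$ as its top-degree part. It has no solution at infinity, and hence has finitely many solutions. Thus $f$ has only countably many preperiodic points in $\mathbb C^N$.

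A periodic curve therefore contains a point with infinite orbit. It contains infinitely many points of that orbit, so Theorem 1 applies. ∎

**Sharpness.** The inequality $k>|I|e$ cannot be weakened to $k\ge|I|e$ for either value of $|I|$. For $|I|=2$, see [YZ1, Example 1.8(i)]. For $|I|=1$, take $1\le e<d$ and
$$f(z_1,z_2)=\big(z_1^d,\ z_2^d+z_1^{d-e}(z_2^e-1)\big).$$
The non-vertical line $z_2=1$ contains the infinite orbit of $(2,1)$. Its point at infinity is fixed with multiplicity $e$, and $f$ has degree gap $e$.

## 4. Two by-products

We keep the notation $C,I,E,e$ of Theorem 1 and the tower $(C_n)$, but drop the hypothesis $k>|I|e$.

The first result implies [YZ3, Theorem 1.4]. The comparison of $(de)^s$ with $d^{2s}$ comes from that paper, whose authors attribute it to ChatGPT. There it is applied to limits of semivaluations for curves with one branch at infinity, and the two-branch case is quoted from [YZ2]. Using (L) removes both the limit process and the case distinction.

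**Proposition 5.** *Suppose that on each cycle in $E$ the geometric mean of the multiplicities $e(P)$ is less than $d$. Then the tower contains only finitely many distinct curves. In particular, $C$ is periodic.*

*Proof.* The hypothesis forces $d\ge2$, so (1) holds. Pulling an ideal back by a map germ of multiplicity $\mu$ multiplies its colength by at most $\mu$, as one sees from a composition series. So, after replacing $f$ by a suitable iterate $f^m$ and $(C_n)$ by $(C_{mn})$, we may assume that $g$ fixes $E$ pointwise and that $e<d$.

Apply (3) with $k=1$. After discarding finitely many terms, every $C_n$ has exponent $1/e$.

Choose a linear form $\ell$ with no zero on $E$, and put $u=1/\ell$. For $P\in E$, the maximal ideal $\mathfrak n_P$ of $\mathcal O_{\mathbb P^N,P}$ is generated by $u$ and the functions $q/\ell^{\deg q}$, where $q$ runs over the forms vanishing on $E$. Its elements are therefore $O(|z|^{-1/e})$ as $z\to P$ on any $C_n$.

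The ideal $(f^*\mathfrak n_P)$ contains $u^d$ and has colength $e(P)$ modulo $u$. So its colength is at most $de$. For $s\ge1$, the ideal
$$J_{P,s}=\big((f^s)^*\mathfrak n_P^{\,e+1}\big)$$
thus has colength at most $c(de)^s$, with $c$ independent of $s$ and $P$. Since $|f^s(z)|\asymp|z|^{d^s}$, its elements are $o(|z|^{-d^s})$ as $z\to P$ on any $C_n$ with $n\ge s$.

Among the polynomials $p$ of degree at most $d^s$, consider those with $p/\ell^{d^s}\in J_{P,s}$ for all $P\in E$. They form a subspace of codimension at most $c|E|(de)^s$. They tend to zero at infinity on every $C_n$ with $n\ge s$, so by (L) they vanish on all these curves.

If there were infinitely many distinct curves, the Zariski closure of $\bigcup_{n\ge s}C_n$ would have a component of dimension at least $2$. Two coordinates would be algebraically independent on that component. Counting monomials in them shows that the codimension above would be at least $d^{2s}/2$. Since $e<d$, this is impossible for large $s$. ∎

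The second result confirms the expectation in [YZ1, Remark 1.9(i)] that a non-vertical invariant curve with $k=2e$ has degree $2$. Such a curve contains an infinite orbit, as in the proof of Corollary 2.

**Proposition 6.** *If $k=2e$, then $C$ is periodic. It is either a vertical line or a hyperbola $\{ta+t^{-1}b:t\in\mathbb C^\times\}$, with $a,b\in\mathbb C^N$ linearly independent.*

*Proof.* If $|I|=1$, Theorem 1 applies. So let $I=\{P,Q\}$ with $P\ne Q$. Since $e<d$, Proposition 5 and (P) show that $C$ is periodic and equals $C_n$ for arbitrarily large $n$. By (3), it has exponent $2$.

Let $V_P$ be the space of restrictions to $C$ of linear forms vanishing at $P$, and define $V_Q$ likewise. Both spaces are nonzero, since $C$ is not a line. The product of an element of $V_P$ and an element of $V_Q$ is bounded on $C$, so it is constant by (L). As $\mathbb C[C]$ is a domain, it follows that $V_P=\mathbb Ct$ and $V_Q=\mathbb Ct^{-1}$ for some unit $t\in\mathbb C[C]$.

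Every linear form is the sum of one vanishing at $P$ and one vanishing at $Q$. Hence $z=ta+t^{-1}b$ on $C$ for constant vectors $a,b$. They are independent because $C$ is not a line. So $C$ is contained in the hyperbola, and therefore equals it. ∎
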